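# Hall algebras of Higgs torsion sheaves: a direct proof of the shuffle embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Minets' theorem that the homology of the stack of Higgs torsion sheaves on a projective curve is an associative algebra with a faithful shuffle presentation. Faithfulness is reduced to the injectivity of pushforward along a partial diagonal $C^\ell\to C^d$. No Hodge theory is used, and the argument also covers Chow groups. We add short proofs of the accompanying results on stable Higgs triples.

## 1. Introduction

Let $C$ be a smooth connected projective curve with canonical bundle $\omega$. For each $d\ge 0$ there are two natural stacks:

- the smooth stack $\mathcal C_d$ of torsion sheaves $E$ of degree $d$;
- the stack $\mathcal H_d$ of pairs $(E,\theta)$ with $\theta:E\to E\otimes\omega$, which is singular in general.

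The torus $T=\mathbb G_m$ scales $\theta$; its basic character is denoted by $t$. Following constructions for quivers [SV1, YZ], Minets [Mi] studied Hall products on
$$A\mathbf{Ha}=\bigoplus_d A(\mathcal H_d),\qquad A\mathbf{Ha}^T=\bigoplus_d A^T(\mathcal H_d).$$
Here $A$ is Borel–Moore homology $H$ or any free oriented Borel–Moore homology theory, such as the Chow groups $CH$. Our purpose is to reprove his main theorem.

**Theorem 1.1.**

1. *The Hall product makes $A\mathbf{Ha}$ and $A\mathbf{Ha}^T$ associative algebras* (Theorem 3.1).
2. *There is a morphism of algebras $\rho$ from $A\mathbf{Ha}^T$ to an explicit shuffle algebra $A\mathbf{Sh}$* (Theorem 4.1).
3. *For $A=H$ or $CH$, the map $\rho$ becomes injective after tensoring with $\operatorname{Frac}A_T(pt)$* (Corollary 5.5).

In [Mi], part (3) is stated for $A=H$. The stronger conjecture made there, injectivity for every $A$ without localization, is not addressed here.

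The product is obtained from a section of a vector bundle on a stack of flags. This specializes the point of view of Zhao [Zh] and Kapranov–Vasserot [KV], who treat general surfaces. Associativity then comes from one cartesian square and one exact sequence. The shuffle formula is the pushforward formula for a Grassmannian; see [JL] for its analogue without Higgs fields.

The main point is (3). The argument in [Mi] combines torus localization, Laumon's computation of $H^*(\mathcal C_d)$ and purity of weight filtrations, and we could not follow its last step (Remark 5.6). Related torsion-freeness theorems are in [SV2, Da, SS], and [MMSV] determines the homological algebra through its action on Hilbert schemes.

We argue differently. In each Jordan block of a nilpotent Higgs sheaf, we let the supports of the boxes move independently. The Higgs equation forces them back together, so the pushforward from a Jordan stratum is detected by a partial diagonal $C^\ell\to C^d$. This map has a proper retraction, and that gives injectivity.

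The induction over strata follows the pattern of Atiyah–Bott [AB]. Orbit-by-orbit injectivity arguments for quivers appear in [COZZ, Lemma A.4] and [Ca], and our subtori correspond to the specializations along strings familiar from shuffle algebras, as in [JN]. In our case the Euler class of a stratum can be a zero-divisor, and the diagonal is what compensates for this. We have not found that step in the literature.

The other two theorems in the introduction of [Mi] concern moduli of triples. They are not needed for Theorem 1.1, but they also have short proofs.

**Theorem 1.2.** *Let $\mathcal F$ be a vector bundle on $C$.*

1. *Stable Higgs triples of degree $d$ with frame $\mathcal F$ form a smooth quasi-projective variety $\mathscr B(d,\mathcal F)$.*
2. *The algebra $A\mathbf{Ha}$ acts on $\bigoplus_d A(\mathscr B(d,\mathcal F))$, and likewise $T$-equivariantly.*
3. *The variety $\mathscr B(d,\mathcal F)$ is the moduli space of $f$-semistable framed sheaves on $\mathbb P(\omega\oplus\mathcal O)$ described in Section 7. In particular $\mathscr B(d,\mathcal O)\simeq\operatorname{Hilb}_dT^*C$.*

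Part (2) is proved in [Mi] for trivial $\mathcal F$. For (1) and (3) we write a triple as a pair of maps between two sheaves. This avoids derived categories of quiver sheaves and all stability estimates.

Section 2 sets up the stacks. Sections 3, 4 and 5 prove the three parts of Theorem 1.1, and Sections 6 and 7 prove Theorem 1.2. Appendix A lists the standard properties (A1)–(A5) of $A$ that we use.

**Conventions.** The base field $k$ is algebraically closed of characteristic $0$, and is $\mathbb C$ when $A=H$. As in [Mi], $\mathbb Q\subset A(pt)$. The Euler class $e$ is the top Chern class. Families are flat over their base, and $\operatorname{Hom}$ between families is taken relative to the base. We often omit pullbacks and the sign $\otimes$ for line bundles.

## 2. Torsion sheaves and their extensions

A family $E$ of torsion sheaves has a canonical resolution
$$0\to K_E\to V_E\otimes\mathcal O\to E\to0,\qquad V_E=H^0(E),$$
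with $K_E$ and $V_E$ locally free. Both are exact in $E$ and commute with base change. Choosing a basis of $V_E$ gives $\mathcal C_d=[Q_d/G_d]$, where $G_d=GL_d$ and $Q_d$ is open in the Quot-scheme of $\mathcal O^d$. The variety $Q_d$ is smooth with tangent bundle $\operatorname{Hom}(K_E,E)$, because $\operatorname{Ext}^1(K_E,E)=0$ [HL, §2.2].

For two families define vector bundles
$$P(E,F)=\operatorname{Hom}(K_F,E)^*,\qquad R(E,F)=\operatorname{Hom}(V_F\otimes\mathcal O,E)^*=\operatorname{Hom}(V_E,V_F).$$
They are exact in each argument. Dualizing restriction to $K_F$ gives a map $\mu:P\to R$. By Serre duality, $\mu$ is the map $\operatorname{Ext}^1(E,K_F\omega)\to\operatorname{Ext}^1(E,V_F\otimes\omega)$, so over any base its kernel is $\operatorname{Hom}(E,F\omega)$.

Let $\mathcal N_d=[T^*Q_d/G_d]$ be the total space of $P(E,E)$ over $\mathcal C_d$. Then $\mu$ is the moment map. It is a section of $R(E,E)$ on $\mathcal N_d$, with zero locus $\mathcal H_d$. In the $T$-equivariant setting, $P$ and $R$ become $tP$ and $tR$.

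**Example 2.1.** We have $\mathcal C_1^d=[C^d/T_d]$, where $T_d\subset G_d$ is the diagonal torus. Let $E_1,\dots,E_d$ be the universal sheaves and put $z_i=V_{E_i}$. If $E_j$ is supported at $c_j$, then $K_{E_j}=z_j\mathcal O(-c_j)$. Hence
$$P(E_i,E_j)=\frac{z_j}{z_i}\,\mathcal O(-\Delta_{ij}),\qquad R(E_i,E_j)=\frac{z_j}{z_i}\qquad(i\ne j),$$
and $\mu$ is the inclusion, which vanishes exactly on the diagonal $\Delta_{ij}$.

By a *tower* we mean a composition of torsors under vector bundles. We call $X\to Y$ an *affine fibration* if there is a tower $X'\to X$ such that $X'\to Y$ is also a tower. Affine fibrations are smooth and stable under composition and base change. By (A1), they induce isomorphisms on $A$.

**Lemma 2.2.** *Let $E'$ and $E''_0\subset E''$ be families with $E''/E''_0$ flat. Restriction is an affine fibration from the stack of extensions of $E''$ by $E'$ to the stack of extensions of $E''_0$ by $E'$. In particular, taking $E''_0=0$, the first stack is an affine fibration over the base.*

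*Proof.* By pushout, a map $K_{E''}\to E'$ is the same as an extension $E$ together with a splitting of $V_E\to V_{E''}$. So $\operatorname{Hom}(K_{E''},E')$ is a torsor over the first stack under $\operatorname{Hom}(V_{E''},V_{E'})$. Its map to the second stack is the surjection of vector bundles $\operatorname{Hom}(K_{E''},E')\to\operatorname{Hom}(K_{E''_0},E')$, followed by the analogous torsor for $E_0''$. ∎

For $\mathbf d=(d_1,\dots,d_r)$ with sum $d$, let $\mathcal C_{\mathbf d}$ be the stack of flags $0=E_{(0)}\subset\dots\subset E_{(r)}=E$ whose subquotients $E^i$ have degree $d_i$. Consider
$$\prod_i\mathcal C_{d_i}\xleftarrow{\ \mathrm{gr}\ }\mathcal C_{\mathbf d}\xrightarrow{\ \pi\ }\mathcal C_d .$$
The map $\mathrm{gr}$ is an affine fibration by Lemma 2.2. The map $\pi$ is a relative flag Quot-scheme, hence projective. A subsheaf of $E$ is generated by its sections, so the map from $\mathcal C_{\mathbf d}$ to the flag bundle of $V_E$ is a proper monomorphism, that is, a closed embedding.

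## 3. The Hall product

On $\mathcal C_{\mathbf d}$ write $K_{(i)}=K_{E_{(i)}}$. Define $P_{\mathfrak n}\subset P_{\mathfrak p}\subset P(E,E)$ as annihilators:
$$P_{\mathfrak p}=\{v: v(K_{(i)})\subset E_{(i-1)}\ \forall i\}^\perp,\qquad P_{\mathfrak n}=\{v: v(K_{(i)})\subset E_{(i)}\ \forall i\}^\perp .$$
Define $R_{\mathfrak n}\subset R_{\mathfrak p}$ in the same way, with $V_{E_{(i)}}\otimes\mathcal O$ in place of $K_{(i)}$. These are the block triangular subbundles, and $\mu$ respects them. We have
$$P_{\mathfrak p}/P_{\mathfrak n}=\bigoplus_iP(E^i,E^i),\qquad R_{\mathfrak p}/R_{\mathfrak n}=\bigoplus_iR(E^i,E^i).$$

Let $\mathcal N_{\mathbf d}$ be the total space of $P_{\mathfrak p}$, and let $\mathcal H_{\mathbf d}\subset\mathcal N_{\mathbf d}$ be the zero locus of $\mu$. There is a smooth map $\mathrm{gr}:\mathcal N_{\mathbf d}\to\prod\mathcal N_{d_i}$. There is also a projective map $\pi:\mathcal N_{\mathbf d}\to\mathcal N_d$, which sends $\mathcal H_{\mathbf d}$ to $\mathcal H_d$.

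On $\mathcal Z_{\mathbf d}=\mathrm{gr}^{-1}(\prod\mathcal H_{d_i})$ the diagonal blocks of $\mu$ vanish. There $\mu$ is a section of $R_{\mathfrak n}$, with zero locus $\mathcal H_{\mathbf d}$. Using the localized Euler class (A2), set
$$m_{\mathbf d}:\ A\Big(\prod\mathcal H_{d_i}\Big)\xrightarrow{\mathrm{gr}^*}A(\mathcal Z_{\mathbf d})\xrightarrow{\mu^!}A(\mathcal H_{\mathbf d})\xrightarrow{\pi_*}A(\mathcal H_d).$$
The product of classes of degrees $a$ and $b$ is $\gamma'*\gamma''=m_{(a,b)}(\gamma'\boxtimes\gamma'')$. Its unit is $1\in A(\mathcal H_0)$.

**Theorem 3.1.** *This product is associative, with or without $T$-equivariance.*

*Proof.* Cut $\mathbf d$ into consecutive pieces $\mathbf d^1,\dots,\mathbf d^s$, and let $\mathbf b=(b_1,\dots,b_s)$ list their sums. A flag of type $\mathbf d$ is a flag of type $\mathbf b$ together with flags on its subquotients. Moreover, $P_{\mathfrak p}(\mathbf d)$ is the preimage of $\bigoplus P_{\mathfrak p}(\mathbf d^i)$ in $P_{\mathfrak p}(\mathbf b)$. So the square
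$$\begin{array}{ccc}\mathcal N_{\mathbf d}&\longrightarrow&\prod\mathcal N_{\mathbf d^i}\\ \downarrow&&\downarrow\\ \mathcal N_{\mathbf b}&\longrightarrow&\prod\mathcal N_{b_i}\end{array}$$
is cartesian, with smooth rows and projective columns. On $\mathcal N_{\mathbf d}$ there is an exact sequence
$$0\to R_{\mathfrak n}(\mathbf b)\to R_{\mathfrak n}(\mathbf d)\to\bigoplus_iR_{\mathfrak n}(\mathbf d^i)\to0 .$$
The section $\mu_{\mathbf d}$ on $\mathcal Z_{\mathbf d}$ maps to $\mu_\bullet=(\mu_{\mathbf d^i})_i$ in the quotient. Where $\mu_\bullet$ vanishes, $\mu_{\mathbf d}$ is the pullback of $\mu_{\mathbf b}$. Base change and (A2) therefore give
$$(\pi_*\mu_{\mathbf b}^!\,\mathrm{gr}^*)(\pi_*\mu_\bullet^!\,\mathrm{gr}^*)=\pi_*\pi_*\,\mu_{\mathbf b}^!\mu_\bullet^!\,\mathrm{gr}^*\mathrm{gr}^*=\pi_*\mu_{\mathbf d}^!\,\mathrm{gr}^*=m_{\mathbf d}.$$
Thus both bracketings of a triple product equal $m_{(a,b,c)}$. ∎

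**Remark 3.2.** This is the product $\Psi_*\Phi^!\,\mathrm{ind}$ of [Mi]. Modulo $G_d$, the conormal bundle used there is $\mathcal N_{\mathbf d}$, with $\Psi=\pi$ and $\Phi=(\mathrm{gr},\mu)$. The target of $\Phi$ is the affine bundle of those $\xi\in R_{\mathfrak p}$ with prescribed diagonal blocks, and the induced class lives on $\xi=0$. Factoring $\Phi$ as the section $\mu$ followed by a smooth projection gives $\Phi^!\,\mathrm{ind}=\mu^!\,\mathrm{gr}^*$.

## 4. Shuffle presentation

Put $\mathbb T=T_d\times T$. Let $A\mathbf{Sh}[d]$ be the $\mathfrak S_d$-invariant part of $A^{\mathbb T}(C^d)$, after inverting the non-zero-divisors $e(z_j/z_i)$ for $i\neq j$. For $f$ of degree $a$ and $h$ of degree $b$, set
$$f*h=\sum_\sigma\sigma\Big((f\boxtimes h)\prod_{i\le a<j}g_{ij}(z_j/z_i)\Big),\qquad g_{ij}(z)=\frac{e(t/z)\;e(tz\,\mathcal O(-\Delta_{ij}))\;e(z\,\mathcal O(\Delta_{ij}))}{e(z)},$$
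where $\sigma$ runs over the $(a,b)$-shuffles. This defines the shuffle algebra $A\mathbf{Sh}=\bigoplus_dA\mathbf{Sh}[d]$.

The kernel printed in [Mi] has $\Delta$ and $-\Delta$ interchanged. It is what ours becomes if Euler classes are taken of dual bundles and $z,t$ are inverted.

Let $j:\mathcal H_d\to\mathcal N_d$ be the embedding and $\oplus:\mathcal C_1^d\to\mathcal C_d$ the direct sum map. Define
$$\rho:\ A^T(\mathcal H_d)\xrightarrow{j_*}A^T(\mathcal N_d)\simeq A^T(\mathcal C_d)\xrightarrow{\oplus^*}A^{\mathbb T}(C^d).$$
Its image is $\mathfrak S_d$-invariant because $\oplus$ is symmetric.

**Theorem 4.1.** *The map $\rho$ is a morphism of algebras.*

*Proof.* Take $\mathbf d=(a,b)$, and identify the $A$-groups of vector bundles with those of their bases. Here $R_{\mathfrak n}=R(E^2,E^1)$ and $P(E,E)/P_{\mathfrak p}=P(E^1,E^2)$. By (A2),
$$j_*(\gamma'*\gamma'')=\pi_*\Big(e\big(tR(E^2,E^1)\big)\,e\big(tP(E^1,E^2)\big)\,\mathrm{gr}^*(j_*\gamma'\boxtimes j_*\gamma'')\Big),$$
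where $\pi$ now denotes the map $\mathcal C_{(a,b)}\to\mathcal C_d$.

Factor $\pi$ through the closed embedding into $\operatorname{Gr}_a(V_E)$. In $K$-theory, the tangent class of $\mathcal C_d$ is $P(E,E)^*-R(E,E)^*$. By the proof of Lemma 2.2, the relative tangent class of $\mathrm{gr}$ is $P(E^1,E^2)^*-R(E^1,E^2)^*$. The relative tangent bundle of the Grassmann bundle is $R(E^1,E^2)=R(E^2,E^1)^*$. Subtracting, the normal bundle of the embedding has class $P(E^2,E^1)^*$.

Now pull the Grassmann bundle back to $\mathcal C_1^d$ and apply (A4). The coordinate sections are indexed by shuffles. They are split flags, so they lie in $\mathcal C_{(a,b)}$, and by (A3) the embedding contributes its normal Euler class on each of them.

On the section of the identity shuffle, $\mathrm{gr}^*(j_*\gamma'\boxtimes j_*\gamma'')$ restricts to $\rho(\gamma')\boxtimes\rho(\gamma'')$. By Example 2.1, the bundles
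$$tR(E^2,E^1),\qquad tP(E^1,E^2),\qquad P(E^2,E^1)^*,\qquad R(E^1,E^2)$$
restrict to the sums over $i\le a<j$ of $t/z$, $tz\mathcal O(-\Delta_{ij})$, $z\mathcal O(\Delta_{ij})$ and $z$ respectively, where $z=z_j/z_i$. These give the four factors of $g_{ij}$. The other sections give the permuted terms. ∎

## 5. Faithfulness of the shuffle presentation

In this section $A=H$ or $CH$. Everything is $T$-equivariant, and we put $\Omega=t\omega$.

**Lemma 5.1.** *Pullback along the direct sum map $\prod_i\mathcal C_1^{m_i}\to\prod_i\mathcal C_{m_i}$ is injective on $A^T$.*

*Proof.* The map factors through the product of the stacks of complete flags. The first factor is a section of the affine fibration $\mathrm{gr}$, so its pullback is bijective. The second factor $\pi$ is a projective surjection between smooth irreducible stacks. Over sheaves supported at distinct points it is finite of degree $\prod m_i!$. Hence $\pi_*\pi^*$ is multiplication by $\prod m_i!$. ∎

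Let $\Lambda_d\subset\mathcal H_d$ be the closed substack where $\theta$ is nilpotent. For a partition $\nu=(\nu_1,\dots,\nu_\ell)$ of $d$, let $\Lambda_\nu$ be the locally closed substack where every $H^0(\theta^i)$ is a bundle map of constant rank $\sum_a\max(\nu_a-i,0)$. On $\Lambda_\nu$ the kernel and image of $\theta$ are flat families. Let $m_i$ be the number of parts of $\nu$ equal to $i$.

A *Jordan block* of size $i$ with *top* $F$ is the sheaf $F\oplus F\Omega^{-1}\oplus\dots\oplus F\Omega^{1-i}$, with $\theta$ the shift. The next lemma is known [MS, §5]; we include a proof.

**Lemma 5.2.** *There is an affine fibration $\Lambda_\nu\to\prod_i\mathcal C_{m_i}$ which sends a direct sum of Jordan blocks to the direct sums of the tops of the blocks of each size. In particular, $\Lambda_\nu$ is smooth.*

*Proof.* View $\theta$ as a map $E\Omega^{-1}\to E$. Let $F\subset E$ be the subsheaf killed by $\theta$, and put $(E',\theta')=(E,\theta)/F$. This lies in $\Lambda_{\bar\nu}$, where $\bar\nu$ has parts $\nu_a-1$. The Higgs field induces an injection $E'\Omega^{-1}\to E$, which maps $J=\ker\theta'\subset E'\Omega^{-1}$ into $F$. By induction, it suffices to show that
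$$\Lambda_\nu\to\Lambda_{\bar\nu}\times\mathcal C_{m_1},\qquad (E,\theta)\mapsto\big((E',\theta'),\,F/J\big)$$
is an affine fibration.

To reconstruct $(E,\theta)$, first choose $F$ as an extension of $F/J$ by $J$. Push out the sequence $0\to J\to E'\Omega^{-1}\to\operatorname{Im}\theta'\to0$ along $J\to F$, obtaining an extension $W$ of $\operatorname{Im}\theta'$ by $F$.

It remains to choose an extension $E$ of $E'$ by $F$, together with a map $E'\Omega^{-1}\to E$ that lifts $\theta'$ and extends $J\to F$. By the universal property of pushouts, this is the same as a prolongation of $W$ from $\operatorname{Im}\theta'$ to $E'$. Any such choice gives a point of $\Lambda_\nu$, since $E'\Omega^{-1}\to W\subset E$ is injective on every member of the family. Both steps are affine fibrations by Lemma 2.2. ∎

Order the partitions totally by increasing $\sum_i\operatorname{rk}H^0(\theta^i)$, breaking ties arbitrarily. By semicontinuity, the unions $\Lambda_{<\nu}$ and $\Lambda_{\le\nu}$ are closed. Thus $\Lambda_\nu$ is closed in the open substack $\mathcal U_\nu=\mathcal N_d\setminus\Lambda_{<\nu}$.

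**Proposition 5.3.** *The pushforward $i_*:A^T(\Lambda_\nu)\to A^T(\mathcal U_\nu)$ is injective.*

*Proof.* Let $Z\subset U\subset T^*Q_d$ be the atlases of $\Lambda_\nu\subset\mathcal U_\nu$. Index the basis of $k^d$ by the boxes $(a,j)$ with $1\le a\le\ell$ and $1\le j\le\nu_a$. Let $S\subset\mathbb T$ be the subtorus defined by
$$t\,z_{a,j+1}=z_{a,j}\qquad(1\le j<\nu_a).$$
The characters $z_{a,j}=t^{1-j}z_{a,1}$ are pairwise distinct on $S$. An $S$-fixed quotient of $\mathcal O^d$ therefore splits into its weight components, so $Q_d^S=C^d$. Moreover, $tz_v/z_u$ is trivial on $S$ only for $(u,v)=((a,j),(a,j+1))$. By Example 2.1, $(T^*Q_d)^S$ is the total space over $C^d$ of
$$\bigoplus_{a}\ \bigoplus_{j<\nu_a}tP(E_{a,j},E_{a,j+1}).$$
Let $Y$ be the open subset where all $d-\ell$ components are non-zero. It is a $\mathbb T/S$-torsor over $C^d$.

By Example 2.1 again, $\mu$ vanishes at a point of $Y$ exactly when the supports satisfy $c_{a,j}=c_{a,j+1}$ for all $a,j$. This defines the part $Y_0\subset Y$ lying over a partial diagonal $C^\ell\subset C^d$. On $Y_0$ the Higgs field consists of isomorphisms $E_{a,j}\simeq E_{a,j+1}\Omega$, so it is a sum of Jordan blocks of sizes $\nu_a$. Consequently $Y\subset U$ and $Y\cap Z=Y_0$. This intersection is smooth as a scheme, because it is open in the fixed locus $Z^S$ of a smooth variety.

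Let $\delta:Y_0\to Y$ be the inclusion. For $\gamma\in A^T(\Lambda_\nu)$, the excess intersection formula (A3) gives
$$(i_*\gamma)|_Y=\delta_*\big(e(N')\cdot\gamma|_{Y_0}\big)\ \in A^{\mathbb T}(Y),\qquad N'=N_{Z/U}|_{Y_0}\big/N_{Y_0/Y}.$$
We check that each of the three operations on the right is injective.

*Restriction to $Y_0$.* The tops $E_{a,1}$ identify $[Y_0/\mathbb T]$ with $\mathcal C_1^\ell\times BT$. Composing $[Y_0/\mathbb T]\to[\Lambda_\nu/T]$ with the affine fibration of Lemma 5.2 gives the direct sum map. So restriction is injective by Lemma 5.1.

*Multiplication by $e(N')$.* Choose a splitting $\mathbb T=S\times S'$. The torus $S$ acts trivially on $Y$, and $Y/S'=C^d$. Hence
$$A^{\mathbb T}(Y)=A(C^d)\otimes A_S(pt),\qquad A^{\mathbb T}(Y_0)=A(C^\ell)\otimes A_S(pt).$$
Since $Y$ and $Y_0$ are open in the fixed loci of $U$ and $Z$, the bundle $N_{Y_0/Y}$ is the $S$-invariant part of $N_{Z/U}|_{Y_0}$. All weights of $N'$ are therefore non-zero. Filter $A(C^\ell)$ by codimension. On the associated graded, $e(N')$ acts as the product of these weights, a non-zero element of the polynomial ring $A_S(pt)$. So it acts injectively.

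*Pushforward by $\delta$.* Under the identifications above, $\delta_*$ is pushforward along $C^\ell\to C^d$. The projection $C^d\to C^\ell$ onto the coordinates $c_{a,1}$ is a retraction. It is proper because $C$ is projective, so its pushforward is a left inverse of $\delta_*$. ∎

**Theorem 5.4.** *The composition $A^T(\Lambda_d)\to A^T(\mathcal H_d)\xrightarrow{\rho}A^{\mathbb T}(C^d)$ is injective. In particular, $A^T(\Lambda_d)$ is torsion-free over $A_{G_d\times T}(pt)$.*

*Proof.* We show by induction on $\nu$ that $A^T(\Lambda_{\le\nu})\to A^T(\mathcal N_d)$ is injective. Let $\gamma$ lie in the kernel. Restricting to $\mathcal U_\nu$ and applying Proposition 5.3 gives $\gamma|_{\Lambda_\nu}=0$. By (A5), $\gamma$ comes from $\Lambda_{<\nu}$, so it vanishes by induction. Finally, $\oplus^*$ is injective by Lemma 5.1. ∎

**Corollary 5.5.** *The kernel of $\rho$ in degree $d$ is killed by a power of $e(t)$. Hence $\rho$ is injective after tensoring with $\operatorname{Frac}A_T(pt)$.*

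*Proof.* The first step is a concentration statement, as in [Mi, AKLPR]. Any finite subset of $C$ lies in an open set on which $\omega$ is trivial. For sheaves supported in such a set, $\operatorname{tr}H^0(\theta)^i$ is a section of $t^i$. The field $\theta$ is nilpotent exactly when these traces vanish for $1\le i\le d$.

So $\mathcal H_d\setminus\Lambda_d$ is covered by finitely many open substacks, say $r$, on each of which a positive power of $t$ is trivial. Divide it into $r$ locally closed pieces subordinate to this cover. On each piece $e(t)$ acts by zero, so $e(t)^r$ kills $A^T(\mathcal H_d\setminus\Lambda_d)$ by (A5).

Now suppose $\rho(\gamma)=0$. By (A5), $e(t)^r\gamma$ comes from a class on $\Lambda_d$, and this class is zero by Theorem 5.4. ∎

This proves Theorem 1.1.

**Remark 5.6.** Projectivity cannot be dropped from Theorem 5.4. Take $C=\mathbb A^1$ and $d=2$. The closure of $\Lambda_{(2)}$ is the birational image of the stack of pairs $(x,\theta)$ with $x$ upper triangular, $\theta$ strictly upper triangular, and $x_{11}=x_{22}$. The last condition is the vanishing of an invariant function, so this component has class zero in $\mathcal N_2$. Yet its class is non-zero on $\Lambda_{(2)}$.

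The proof in [Mi] passes to the graded pieces $H^T(\Lambda_\nu)$. It asserts that they survive inverting the polynomials in $H_{G_d\times T}(pt)$ that remain non-zero when all $e(z_i)$ are set to zero. However, $\big(e(z_1/z_2)^2-e(t)^2\big)^2$ is such a polynomial, and it kills $H^T(\Lambda_{(2)})$. Proposition 5.3 replaces that step.

## 6. Stable Higgs triples

Fix a vector bundle $\mathcal F$ of rank $n$. A *Higgs triple* consists of a torsion sheaf $E$, a map $\alpha:\mathcal F\to E$, and a class
$$\theta\in\mathbb E\mathrm{xt}^1\big(E,(\mathcal F\xrightarrow{\alpha}E)\otimes\omega\big),$$
where the complex sits in degrees $0,1$. A quotient $q:E\to E''$ with $q\alpha=0$ yields a map $q\theta:E\to E''\omega$. We call $q$ *destabilizing* if $E''\ne0$ and $q\theta$ factors through $q$. A triple is *stable* if it has no destabilizing quotient. By the long exact sequence of $\mathbb E\mathrm{xt}$, this is the definition of [Mi], applied to the subsheaf $\ker q$.

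Put $M=\ker(\mathcal F\oplus V_E\otimes\mathcal O\to E)$. Pairs $(E,\alpha)$ form the stack $[Q_d^{\mathcal F}/G_d]$, where $Q_d^{\mathcal F}$ is open in the Quot-scheme of $\mathcal F\oplus\mathcal O^d$. This variety is smooth of dimension $d^2+nd$, with tangent bundle $\operatorname{Hom}(M,E)$.

The complex $\mathcal F\to E$ is quasi-isomorphic to $M\to V_E\otimes\mathcal O$. As in Section 2, Serre duality identifies the stack $\mathcal H_d^{\mathcal F}$ of triples with the zero locus of the moment map $\mu:\operatorname{Hom}(M,E)^*\to R(E,E)$. The stable triples form a substack $\mathscr B(d,\mathcal F)$, which is open by Lemma 7.1 below.

*Proof of Theorem 1.2(2).* In Section 3, add the map $\alpha$ to each flag and replace the last term $K_{(r)}$ by $M$. The quotient $M/K_{(r-1)}$ is the sheaf $M$ attached to the induced pair $\mathcal F\to E^r$. So $\mathrm{gr}$ is again smooth, now with a framed last factor. The cartesian square and the exact sequence in the proof of Theorem 3.1 are unchanged. That proof therefore makes $\bigoplus_dA(\mathcal H_d^{\mathcal F})$ a module.

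On the zero locus of $\mu$, the projection $E\to E^r$ is a morphism of triples. A destabilizing quotient of $E^r$ then destabilizes $E$. Thus $\mathrm{gr}$ sends $\pi^{-1}(\mathscr B(d,\mathcal F))$ into the locus where the last factor is stable. All our operations commute with open restriction, so both the action and its associativity restrict to the stable loci. ∎

## 7. Framed sheaves on $\mathbb P(\omega\oplus\mathcal O)$

Let $\varpi:\Sigma=\mathbb P(\omega\oplus\mathcal O)\to C$ be the compactification of $T^*C$, with divisor at infinity $D$ and fibre class $f$. Let $x\in H^0(\mathcal O(D))$ and $y\in H^0(\omega(D))$ be the homogeneous coordinates, so that $D=\{x=0\}$.

A *framed sheaf* is a torsion-free sheaf $\mathcal G$ on $\Sigma$ together with an isomorphism $\mathcal G|_D\simeq\mathcal F$. We require that $c_1=\deg\mathcal F\cdot f$, that $c_2=d$, and that $\mathcal G$ be trivial on the general fibre. For this $c_1$, the last condition is the $f$-semistability used in [Mi].

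By Yoneda's description of extensions, the class $\theta$ of a triple is the same as an exact sequence
$$0\to\mathcal F\to\widetilde{\mathcal F}\xrightarrow{\ p\ }E\omega^{-1}\to0$$
together with a map $\tilde\alpha:\widetilde{\mathcal F}\to E$ extending $\alpha$. This holds in families, and there are no automorphisms because $\operatorname{Hom}(E\omega^{-1},\mathcal F)=0$. Set
$$\phi=x\tilde\alpha-yp:\ \varpi^*\widetilde{\mathcal F}\to\varpi^*E(D).$$

**Lemma 7.1.** *A triple is stable if and only if $\phi$ is surjective.*

*Proof.* A non-zero quotient $q:E\to E''$ is destabilizing exactly when $q\tilde\alpha=\theta''qp$ for some Higgs field $\theta''$ on $E''$. Every non-zero Higgs torsion sheaf has a quotient of length one. So the triple is unstable exactly when $q\tilde\alpha=\lambda qp$ for some $(c,\lambda)\in T^*C$ and some non-zero $q:E\to\mathcal O_c$. This says that $\phi$ is not surjective at $(c,\lambda)$. Along $D$, the map $\phi$ is surjective because $p$ is. ∎

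**Theorem 7.2.** *The assignment $\mathcal G=\ker\phi$ identifies $\mathscr B(d,\mathcal F)$ with the stack of framed sheaves.*

*Proof.* The kernel of a surjection of flat families is flat and commutes with base change. Since $x$ is a non-zero-divisor on $\varpi^*E$, we have $\mathcal G|_D=\ker p=\mathcal F$.

Over a field, $x$ is a non-zero-divisor on $\mathcal G$, so $\mathcal G$ is locally free near $D$. The associated points of $\varpi^*\widetilde{\mathcal F}$ are the generic points of $\Sigma$ and of some fibres. Every fibre meets $D$, so $\mathcal G$ is torsion-free. It agrees with $\varpi^*\widetilde{\mathcal F}$ outside finitely many fibres, and $\operatorname{ch}\mathcal G=(n,\deg\mathcal F\cdot f,-\deg E)$. Thus $\mathcal G$ is a framed sheaf.

Since $R\varpi_*\mathcal O(-D)=0$, all groups $\operatorname{Ext}^i(\varpi^*E(D),\varpi^*\widetilde{\mathcal F}')$ vanish. An isomorphism $\mathcal G\to\mathcal G'$ therefore extends uniquely to an isomorphism $\widetilde{\mathcal F}\to\widetilde{\mathcal F}'$. It induces $E\to E'$ compatibly with $\phi$, that is, with $p$ and $\tilde\alpha$. So the functor is fully faithful.

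Conversely, let $\mathcal G$ be a family of framed sheaves. For each member, $\varpi_*\mathcal G(-D)$ and $\varpi_*\mathcal G(-2D)$ are torsion-free of rank zero, hence zero. By cohomology and base change,
$$E=R^1\varpi_*\mathcal G(-D),\qquad\widetilde{\mathcal F}=\omega^{-1}\otimes R^1\varpi_*\mathcal G(-2D)$$
are flat families, and $E$ is torsion on each member.

We now use Beilinson's resolution [Be]. The diagonal of $\Sigma\times_C\Sigma$ is cut out by $x_1y_2-y_1x_2$, which gives
$$0\to\omega^{-1}\otimes\big(\mathcal O\boxtimes\mathcal G(-2D)\big)\to\mathcal O(D)\boxtimes\mathcal G(-D)\to\Delta_*\mathcal G\to0 .$$
Pushing forward to the first factor yields
$$0\to\mathcal G\to\varpi^*\widetilde{\mathcal F}\xrightarrow{x\tilde\alpha-yp}\varpi^*E(D)\to0,$$
where $\tilde\alpha$ and $p$ are induced by multiplication by $y$ and $x$. Restriction to $D$ shows that $p$ is surjective with kernel $\mathcal F$. The Chern character gives $\deg E=d$, and the triple is stable by Lemma 7.1. ∎

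*Proof of Theorem 1.2(1) and (3).* The determinant $s$ of $K_E\to V_E\otimes\mathcal O$ defines a relative effective divisor $\Gamma$ of degree $d$. By Cramer's rule $s$ kills $E$, so multiplication by $s$ maps $\widetilde{\mathcal F}$ to $\mathcal F(\Gamma)$.

The resulting map $\mathcal G\to\varpi^*\mathcal F(\Gamma)$ is generically an isomorphism on each member of the family. These members are torsion-free, so the map is injective with flat cokernel. Its restriction to $D$ is the framing followed by $s$. Hence $\Gamma$ and this subsheaf determine the framed sheaf up to unique isomorphism.

We obtain a monomorphism of finite type from $\mathscr B(d,\mathcal F)$ to a relative Quot-scheme over $\operatorname{Sym}^dC$, which is projective. Such a morphism is representable, separated and quasi-finite, hence quasi-affine by Zariski's main theorem. So $\mathscr B(d,\mathcal F)$ is a quasi-projective scheme.

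In particular, $G_d$ acts freely on the stable part of $\mu^{-1}(0)$. The image of the differential of a moment map is the annihilator of the Lie algebra of the stabilizer, so $\mu$ is a submersion there. Thus $\mathscr B(d,\mathcal F)$ is smooth of dimension $2nd$.

Finally, let $\mathcal F=\mathcal O$. Ideal sheaves give a morphism $\operatorname{Hilb}_dT^*C\to\mathscr B(d,\mathcal O)$. For a framed sheaf $\mathcal G$, the line bundle $\mathcal G^{\vee\vee}$ has degree zero on fibres, so it is pulled back from $C$. It agrees with $\mathcal G$ near $D$, so the framing trivializes it. The morphism is therefore bijective. A bijective morphism between smooth varieties of the same dimension in characteristic zero is an isomorphism. ∎

## Appendix A. Homology theories

We write $A([X/G])=A^G(X)$, which is independent of the presentation. The following facts are standard. For schemes, see [Fu, Chapters 1, 3, 6], [LM, Chapters 5, 6] and [CG, §2.6]. They pass to quotient stacks by finite-dimensional approximation [EG, HM].

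**(A1)** There are external products, projective pushforwards, smooth pullbacks, and pullbacks along morphisms of smooth stacks. They satisfy functoriality, transversal base change and the projection formula. Pullback along a torsor under a vector bundle is an isomorphism.

**(A2)** A section $s$ of a vector bundle $W$ on $X$ defines $s^!:A(X)\to A(s^{-1}(0))$, the refined Gysin map of the zero section. It commutes with projective pushforward, smooth pullback and external products. Followed by pushforward to $X$, it equals $e(W)$. Given $0\to W'\to W\to W''\to0$, let $s''$ be the image of $s$, and let $s'$ be the induced section of $W'$ on the zero locus of $s''$. Then $s^!=s'^!s''^!$.

**(A3)** Let $U$ be smooth, $i:Z\to U$ a smooth closed subvariety, and $Y\subset U$ a smooth locally closed subvariety. Suppose the scheme-theoretic intersection $\delta:Y_0=Y\cap Z\to Y$ is smooth. Then, also equivariantly,
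$$(i_*\gamma)|_Y=\delta_*\big(e(N_{Z/U}|_{Y_0}/N_{Y_0/Y})\cdot\gamma|_{Y_0}\big).$$
The case $Y=Z$ is the self-intersection formula.

**(A4)** After inverting the $e(z_j/z_i)$, the $\mathbb T$-equivariant pushforward along $C^d\times\operatorname{Gr}_a(k^d)\to C^d$ is given by the fixed point formula
$$\gamma\mapsto\sum_{|I|=a}\frac{\gamma|_I}{\prod_{i\in I,\,j\notin I}e(z_j/z_i)},$$
where $\gamma|_I$ is the restriction to the coordinate subspace $k^I$.

**(A5)** For $A=H$ or $CH$ and $Z\subset X$ closed, the sequence $A(Z)\to A(X)\to A(X\setminus Z)$ is exact in the middle.
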